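\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}_+}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\title[The K\"unneth theorem for the sum metric]{A short proof of the K\"unneth theorem for the sum metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N31, 55U25}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be finite metric spaces, and give $X\times Y$ the metric $d_X+d_Y$. Carlsson and Filippenko showed that the K\"unneth formula computes the persistent homology $PH_n(X\times Y)$ for $n=0,1$, and that its prediction for $n=2$ maps onto $PH_2(X\times Y)$. We give a short proof. The geometric step uses one tetrahedron for each triangle of $X\times Y$: cone the triangle from the point whose two coordinates are the vertices opposite the longest sides of its two projections. The algebraic step needs only the extension of bases of vector spaces and the classical K\"unneth argument.
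\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Persistent homology describes a finite metric space $X$ by following the homology of its Vietoris--Rips complex as the scale $t\in\RR=[0,\infty)$ increases. With coefficients in a field $\kappa$, the result is a graded module $PH_*(X)$ over the ring $R=\kappa[\RR]$ of polynomials with nonnegative real exponents.

Many spaces of interest, such as Hamming cubes, are products, and one would like to read off their persistent homology from the factors. For the maximum metric this can be done in every dimension \cite{GP}. For the sum metric, Carlsson and Filippenko proved the following theorem \cite[Theorem~1.1]{CF}. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[Carlsson--Filippenko]\label{thm:main}
Let $X$ and $Y$ be finite metric spaces, give $X\times Y$ the metric $d_X+d_Y$, and put
\begin{align*}
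K_n&=\bigoplus_{i+j=n}PH_i(X)\otimes_R PH_j(Y),\\
L_n&=\bigoplus_{i+j=n-1}\Tor_1^R(PH_i(X),PH_j(Y)).
\end{align*}
For $n=0,1$ there is a split exact sequence of graded $R$-modules
\[
0\to K_n\to PH_n(X\times Y)\to L_n\to 0 .
\]
The sequence is natural for distance non-increasing maps $X\to X'$ and $Y\to Y'$, but for $n=1$ the splitting cannot be chosen naturally. For $n=2$ there is a surjection $K_2\oplus L_2\to PH_2(X\times Y)$.
\end{thm}

\begin{rmk}
As in \cite{CF}, the triangle inequality plays no role, and distinct points may be at distance zero. Remark~\ref{rmk:general} gives the hypotheses that the proof uses.
\end{rmk}

The paper is organized around a comparison introduced in \cite{CF}. A tuple of points of $X\times Y$ can be measured by its diameter, or by the sum of the diameters of its two projections. The first measurement gives $PH_*(X\times Y)$. The second gives a module $PH_*(X,Y)$ that obeys the K\"unneth formula in every dimension.

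Sections~\ref{sec:modules} and~\ref{sec:filtered} prove this last fact. It is \cite[Theorem~1.6]{CF}, and related formulas appear in \cite{PSS,BM,GP}. Mili\'cevi\'c \cite{Mi} has extended such formulas to other monotone combinations of two filtrations, and uses them to approximate the persistent homology of $\ell^p$ products. We claim no new result in these two sections. They make the proof self-contained, and they replace the matrix reduction of \cite[Lemmas~2.3 and~2.4]{CF} by the standard choice of a basis adapted to a flag. Beyond basic homological algebra they rely only on the Eilenberg--Zilber theorem.

Section~\ref{sec:metric} compares the two measurements. They agree on vertices and edges, so the difficulty lies in the triangles. In the only earlier proof that we know, \cite[Lemmas~4.6 and~4.7]{CF}, triangles are sorted into four types, up to permuting the vertices and exchanging the factors. A general triangle is coned from a point $(x_i,y_j)$, and the new faces are then treated by the other cases, which may require further cones. The idea of coning from such a point is therefore due to Carlsson and Filippenko. Our contribution is a choice of the point for which one cone always suffices. It comes from the following observation:
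\begin{quote}
\emph{Adjoining the vertex opposite a longest side of a triangle to any one of the three sides does not change the diameter of that side.}
\end{quote}
In other words, this vertex lies in the closed lune of every side; lunes are used for a different reduction of Vietoris--Rips complexes in \cite{KMRT}. We apply the observation in each factor separately (Lemma~\ref{lem:cone}). No classification of triangles or reordering of vertices is needed, and the relative chain complex of \cite{CF} can be dropped as well.

\begin{ex}
Let $I=\{0,1\}$, with its two points at distance $1$, and write the Hamming cube $I^3$ as $I\times I^2$. The triangle with vertices $(0,00)$, $(1,10)$, $(1,01)$ has diameter $2$, but the diameters of its projections add up to $3$. Our rule selects the point $(1,00)$. Coning the three sides from this point gives three triangles, and for each of them the diameters of the projections add up to $2$. The same product shows that the surjection in Theorem~\ref{thm:main} can have a kernel \cite[Example~1.7]{CF}.
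\end{ex}

\section{$\kappa[\RR]$-modules}\label{sec:modules}

The ring $R=\kappa[\RR]$ has a $\kappa$-basis of monomials $T^a$, $a\in\RR$, with $T^aT^b=T^{a+b}$ and $\deg T^a=a$. All $R$-modules are $\RR$-graded, and homomorphisms preserve degree. A module is \emph{free} if it has a homogeneous basis. An unmarked tensor product is taken over $R$.

\subsection{Freeness}

An increasing family $(U^{(t)})_{t\in\RR}$ of subspaces of a $\kappa$-vector space defines an $R$-module $\bigoplus_t U^{(t)}$, on which $T^a$ acts by the inclusions $U^{(t)}\subset U^{(t+a)}$.

\begin{lem}\label{lem:free}
Let $0=t_0<\dots<t_m<t_{m+1}=\infty$. If $U^{(t)}$ is constant on each interval $[t_k,t_{k+1})$, then $\bigoplus_tU^{(t)}$ is free.
\end{lem}

\begin{proof}
Choose a basis of $U^{(t_0)}$, extend it to a basis of $U^{(t_1)}$, and so on. Place the vectors chosen at step $k$ in degree $t_k$. For every $t$, those of degree at most $t$ form a $\kappa$-basis of $U^{(t)}$. This says exactly that the chosen vectors form an $R$-basis.
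\end{proof}

\subsection{The algebraic K\"unneth theorem}

The next proof is the classical one; compare \cite[Theorem~3B.5]{Ha}.

\begin{prp}\label{prp:algebraic}
Let $C$ and $D$ be nonnegative chain complexes of $R$-modules whose modules of cycles and boundaries are all free. For each $n$ there is a natural exact sequence, which splits,
\begin{align*}
0\to\bigoplus_{i+j=n}H_i(C)\otimes H_j(D)&\to H_n(C\otimes D)\\
&\to\bigoplus_{i+j=n-1}\Tor_1^R(H_i(C),H_j(D))\to0 .
\end{align*}
\end{prp}

\begin{proof}
Let $B_i\subset Z_i\subset C_i$ be the boundaries and cycles. The sequences $0\to Z_i\to C_i\to B_{i-1}\to0$ split because $B_{i-1}$ is free. They form a short exact sequence of complexes, with zero differential on the outer terms, and this sequence stays exact after tensoring with $D$. Since $Z_i$ and $B_i$ are free, the resulting long exact sequence gives
\[
0\to\coker\varphi_n\to H_n(C\otimes D)\to\ker\varphi_{n-1}\to0,
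\]
where the connecting map
\[
\varphi_n:\bigoplus_{i+j=n}B_i\otimes H_j(D)\to\bigoplus_{i+j=n}Z_i\otimes H_j(D)
\]
is induced by the inclusions $B_i\subset Z_i$. These inclusions are free resolutions of the modules $H_i(C)$, so the cokernel and the kernel are the stated tensor and Tor terms. The construction is natural, and the first map is $[z]\otimes[w]\mapsto[z\otimes w]$.

To split the sequence, choose retractions $C_i\to Z_i$. They give a chain map $C\to H_*(C)$, to the homology with zero differential, that sends each cycle to its class. Do the same for $D$. The tensor product of the two chain maps induces a left inverse of $[z]\otimes[w]\mapsto[z\otimes w]$.
\end{proof}

\section{$\RR$-filtered simplicial sets}\label{sec:filtered}

For a simplicial set $\bX$, let $C_n(\bX)$ be the $\kappa$-vector space with basis all the $n$-simplices, and let $\partial=\sum_i(-1)^id_i$.

\begin{dfn}
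A {\bf filtration} of $\bX$ is an $\RR$-valued function $l$ on its simplices that does not increase under face or degeneracy maps. The simplices with $l\le t$ form a simplicial subset $\bX^{(t)}$, and we set
\[
PC_*(\bX,l)=\bigoplus_tC_*(\bX^{(t)}),\qquad PH_*(\bX,l)=\bigoplus_tH_*(\bX^{(t)}).
\]
A {\bf filtered map} is a simplicial map that does not increase the filtration.
\end{dfn}

Thus $PC_n(\bX,l)$ is the free $R$-module with one generator of degree $l(\sigma)$ for each $n$-simplex $\sigma$, as in \cite[Section~3]{CF}, and $PH_*$ is the homology of $PC_*$.

We use the Eilenberg--Zilber theorem in its usual form \cite{EZ}, \cite[Chapter~VIII, \S8]{ML}: \emph{there are chain maps in both directions between $C_*(\bX)\otimes_\kappa C_*(\bY)$ and $C_*(\bX\times\bY)$, and chain homotopies from the two composites to the identities, all natural in the simplicial sets $\bX$ and $\bY$.}

\begin{thm}\label{thm:filtered}
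Let $(\bX,l_X)$ and $(\bY,l_Y)$ be filtered simplicial sets with finitely many simplices in each dimension. For each $n$ there is a split exact sequence, natural for filtered maps,
\begin{align*}
0\to\bigoplus_{i+j=n}PH_i(\bX,l_X)\otimes PH_j(\bY,l_Y)\to PH_n(\bX\times\bY,\,l_X+l_Y)&\\
\to\bigoplus_{i+j=n-1}\Tor_1^R(PH_i(\bX,l_X),PH_j(\bY,l_Y))\to0&.
\end{align*}
\end{thm}

\begin{proof}
The spaces of $i$-cycles and $i$-boundaries of $\bX^{(t)}$ change only when $t$ reaches one of the finitely many values of $l_X$ on $\bX_i\cup\bX_{i+1}$. The same holds for $\bY$. By Lemma~\ref{lem:free}, Proposition~\ref{prp:algebraic} applies to $C=PC_*(\bX,l_X)$ and $D=PC_*(\bY,l_Y)$.

Comparing bases, the degree $t$ parts of $C\otimes D$ and $PC_*(\bX\times\bY,l_X+l_Y)$ are the subcomplexes
\[
\sum_{a+b\le t}C_*(\bX^{(a)})\otimes_\kappa C_*(\bY^{(b)})
\qquad\text{and}\qquad
\sum_{a+b\le t}C_*(\bX^{(a)}\times\bY^{(b)})
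\]
of $C_*(\bX)\otimes_\kappa C_*(\bY)$ and $C_*(\bX\times\bY)$. By naturality, the Eilenberg--Zilber maps and homotopies restrict to the terms indexed by each pair $(a,b)$, and hence to the two sums. These restrictions commute with the inclusions for $t\le t'$ and with filtered maps. So $H_n(C\otimes D)$ and $PH_n(\bX\times\bY,l_X+l_Y)$ are naturally isomorphic $R$-modules.
\end{proof}

\section{Metric spaces}\label{sec:metric}

\subsection{Persistent homology}

A metric space $X$ determines a simplicial set $\bX$ whose $n$-simplices are the tuples $(x_0,\dots,x_n)$ of points of $X$. Faces delete an entry and degeneracies repeat one. The diameter
\[
l_X(x_0,\dots,x_n)=\max_{0\le i,j\le n}d_X(x_i,x_j)
\]
is a filtration, and distance non-increasing maps induce filtered maps. Following \cite{CF}, we define $PH_*(X)=PH_*(\bX,l_X)$. Its degree $t$ part is the homology of the Vietoris--Rips complex at scale $t$, computed with ordered chains \cite[\S13]{Mu}.

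The simplicial set of $X\times Y$ is $\bX\times\bY$. It carries the diameter $l_{X\times Y}$ for the sum metric, and also the filtration $l_X+l_Y$. A maximum of sums is at most the sum of the maxima, so
\[
W^{(t)}:=\{l_X+l_Y\le t\}\ \subset\ V^{(t)}:=\{l_{X\times Y}\le t\}.
\]
These inclusions induce a natural homomorphism of $R$-modules
\[
\iota_n:PH_n(X,Y):=PH_n(\bX\times\bY,\,l_X+l_Y)\longrightarrow PH_n(X\times Y).
\]

\subsection{The K\"unneth theorem in low dimensions}

The following is the refined form of the main theorem, \cite[Theorem~4.5]{CF}.

\begin{thm}\label{thm:comparison}
For any metric spaces $X$ and $Y$, the maps $\iota_0$ and $\iota_1$ are isomorphisms and $\iota_2$ is surjective. If $X$ and $Y$ are finite, then the exact sequences and the surjection of Theorem~\ref{thm:main} exist.
\end{thm}

\begin{proof}
Fix $t$, and write $V=V^{(t)}$ and $W=W^{(t)}$. The two filtrations agree on $0$-simplices and $1$-simplices, so $V$ and $W$ have the same chains in dimensions $0$ and $1$. For a $2$-simplex $(v_0,v_1,v_2)$ of $V$, take the point $p$ given by Lemma~\ref{lem:cone} below. The identity
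\[
(v_0,v_1,v_2)=(p,v_1,v_2)-(p,v_0,v_2)+(p,v_0,v_1)+\partial(p,v_0,v_1,v_2)
\]
then shows that
\begin{equation}\label{eq:key}
C_2(V)=C_2(W)+\partial C_3(V).
\end{equation}
Applying $\partial$ gives $\partial C_2(V)=\partial C_2(W)$. Hence $V$ and $W$ have the same cycles and the same boundaries in dimensions $0$ and $1$, and $\iota_0,\iota_1$ are isomorphisms. By \eqref{eq:key}, each $2$-cycle of $V$ differs by a boundary from a chain of $W$, and that chain is again a cycle. So $\iota_2$ is surjective.

For finite $X$ and $Y$, Theorem~\ref{thm:filtered} gives natural split exact sequences $0\to K_n\to PH_n(X,Y)\to L_n\to0$. For $n=0,1$, use $\iota_n$ to replace the middle term by $PH_n(X\times Y)$. For $n=2$, compose $K_2\oplus L_2\cong PH_2(X,Y)$ with $\iota_2$.
\end{proof}

It remains to construct the point $p$.

\begin{lem}\label{lem:cone}
For each $2$-simplex $(v_0,v_1,v_2)$ of $V^{(t)}$ there is a point $p\in X\times Y$ such that $(p,v_i,v_j)\in W^{(t)}$ for all $i<j$, and $(p,v_0,v_1,v_2)\in V^{(t)}$.
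\end{lem}

\begin{proof}
Write $v_i=(x_i,y_i)$. Let $x$ be the entry of $(x_0,x_1,x_2)$ opposite a longest side, breaking ties arbitrarily. Then
\[
l_X(x,x_i,x_j)=d_X(x_i,x_j)\qquad\text{for all }i<j,
\]
because either $x$ is one of $x_i,x_j$, or $(x_i,x_j)$ is that longest side. Choose $y$ from $(y_0,y_1,y_2)$ by the same rule, and put $p=(x,y)$. For $i<j$,
\[
l_X(x,x_i,x_j)+l_Y(y,y_i,y_j)=d_X(x_i,x_j)+d_Y(y_i,y_j)\le t,
\]
so $(p,v_i,v_j)\in W^{(t)}\subset V^{(t)}$. Any two of $p,v_0,v_1,v_2$ lie in one of these three triangles, so $(p,v_0,v_1,v_2)$ has diameter at most $t$.
\end{proof}

\begin{rmk}\label{rmk:general}
The only property of the distance used above is $l_X(x,x')=d_X(x,x')$. So the proof applies to all symmetric functions $d:X\times X\to\RR$ with $d(x,x)\le d(x,x')$ for all $x,x'$, and in particular to those that vanish on the diagonal.

Some condition on the diagonal is needed, and should be understood in \cite[Remark~1.3]{CF}, where the proof takes vertices to have filtration value zero. Indeed, let $X=\{a,b\}$ with $d(a,a)=d(b,b)=1$ and $d(a,b)=0$, and let $Y=I$. Then $PH_0(X)$ is free on one generator of degree $1$, so $K_0$ has dimension $2$ in degree $1$. But $V^{(1)}$ contains every edge from $\{a\}\times I$ to $\{b\}\times I$, and is therefore connected.
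\end{rmk}

\begin{rmk}
The coordinates of $p$ are chosen independently. The comparison argument therefore works unchanged for any finite number of factors, and with the sum replaced, in both filtrations, by any $\RR$-valued function that is non-decreasing in each variable, such as an $\ell^q$ norm. For the $k$ factors of the Hamming cube $I^k$, the point $p$ is the coordinatewise majority of $v_0,v_1,v_2$.
\end{rmk}

\subsection{Example: no natural splitting}

We finish by verifying the one remaining assertion of Theorem~\ref{thm:main}. Let $X'=\{x_0,x_1,x_2,x_3\}$ have the metric
\begin{gather*}
d(x_0,x_1)=d(x_1,x_2)=d(x_2,x_3)=2,\\
d(x_0,x_3)=3,\qquad d(x_0,x_2)=d(x_1,x_3)=4 .
\end{gather*}
Let $X=\{x_0,x_3\}\subset X'$ and $Y=I$, and let $f:PH_1(X\times I)\to PH_1(X'\times I)$ be induced by the inclusion.

At scale $3$, the rectangle $(x_0,0),(x_3,0),(x_3,1),(x_0,1)$ is a $1$-cycle in the Vietoris--Rips complex of $X\times I$. No third point of $X'\times I$ is within distance $3$ of both $(x_0,0)$ and $(x_3,0)$. The edge between these two points therefore lies in no triangle, and the cycle does not bound in $X'\times I$. Thus $f\ne0$ in degree $3$.

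Since $PH_1(X)=PH_1(I)=0$, the pair $(X,I)$ has $K_1=0$, so any section $L_1\to PH_1(X\times I)$ is surjective. If sections could be chosen naturally, $f$ would factor through the module $L_1$ of the pair $(X',I)$. Now
\[
PH_0(X')\cong R\oplus(R/T^2)^3,\qquad PH_0(I)\cong R\oplus R/T,
\]
so that module is $\Tor_1^R(R/T^2,R/T)^3$. The resolution $T^2R\subset R$ gives
\[
\Tor_1^R(R/T^2,R/T)\cong T^2R/T^3R,
\]
which is zero in degree $3$. This contradiction completes the proof of Theorem~\ref{thm:main}.

\end{document}
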